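# The reflecting quantum Knizhnik–Zamolodchikov equation: a short proof of the plane partition sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Di Francesco and Zinn-Justin that the homogeneous level 1 solution of the reflecting $q$KZ equation sums to a weighted count of Cyclically Symmetric Transpose Complement Plane Partitions. A quadratic relation among the contour integrals reduces the exchange relation to an identity in one integration variable. A factorization of the integrand then gives the determinants, in even and odd size together.

## 1. Introduction

Ground states of the XXZ chain and of the Temperley–Lieb loop model have been known since [1,2] to count alternating sign matrices and plane partitions. The quantum Knizhnik–Zamolodchikov ($q$KZ) equation deforms these states by a free loop weight $\tau$. For reflecting boundaries, Di Francesco [3] conjectured that the components of its solution sum to a $\tau$-enumeration of Cyclically Symmetric Transpose Complement Plane Partitions (CSTCPP) in odd size, and of a variant with a triangular hole (CSTCPP$^\triangle$) in even size. Di Francesco and Zinn-Justin [4] proved this, with an extra parameter $t$.

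Their proof has two difficult steps. The first is the exchange relation for a family of contour integrals. An index repeated $k$ times leads there to an antisymmetrization in $k$ variables, and to several rational identities proved by residues. The second is a truncated antisymmetrization identity, conjectured in [5], proved by Zeilberger [6], and proved again in [7] by adding spectral parameters. In the spin basis the exchange relation is easier [8,9], but this does not by itself identify the link pattern components, and the determinants of [9] still require the second step.

We keep the integrals and the Chebyshev change of basis of [4,5], with contours as in [10], and replace both steps.

* The integrals and the change of basis obey the same three-term relation, which eliminates repeated indices. Its proof swaps two adjacent variables, a device also used in [8,9]. The relation also characterizes the span of the link patterns, so existence of the solution comes with it.
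* The homogeneous integrand is a product of differences of the quantities $u(\tau+u)$ and $u^{-1}(\tau+u^{-1})$. It therefore falls under a lemma of Aigner, Fischer, Konvalinka, Nadeau and Tewari [11], whose proof is one column operation. Fischer and Höngesberg [12] applied that lemma, with the same substitution, to vertically symmetric alternating sign matrices.

No result of [4–12] is assumed. Sect. 2 fixes notation and Sect. 3 states the theorem. Sect. 4 constructs the solution, and Sect. 5 derives its asymptotics and the sum rule.

## 2. Link patterns

Let $N=2n$ and $p=n-1$. We take $q$ transcendental, which loses nothing because the final identities are polynomial in $q^{\pm1}$. Put
$$\langle y\rangle=y+y^{-1},\qquad \tau=-\langle q\rangle,\qquad \delta=(q-q^{-1})^2,\qquad [k]=\frac{q^k-q^{-k}}{q-q^{-1}} .$$
Then $[k]\in\mathbb Z[\tau]$, with degree $k-1$ when $k\geq1$, and
$$[k+1]+\tau[k]+[k-1]=0,\qquad [k+1][l]+\tau[k][l]+[k][l+1]=[k+l].\tag{2.1}$$

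A *link pattern* $\pi$ is a non-crossing pairing of the points $1,\dots,N$. An *arch* $(i,j)$, with $i<j$, opens at $i$ and closes at $j$. It encloses $(j-i-1)/2$ other arches. The operator $e_i$ multiplies $\pi$ by $\tau$ if $(i,i+1)$ is an arch. Otherwise it pairs $i$ with $i+1$, and pairs their former partners with each other.

Erasing the point $N$ identifies these patterns with those of odd size $N-1$, compatibly with $e_1,\dots,e_{N-2}$. We use one set of labels for both sizes $N-\epsilon$, where $\epsilon\in\{0,1\}$.

Write the closings of $\pi$ as $N>N-r_1>\dots>N-r_p$, and set
$$\beta(\pi)=\sum_{l=1}^p(2l-r_l),\qquad c(\pi)=\#\{\text{arches opening at an even point}\}.$$
The number $\beta(\pi)$ counts the boxes under the Dyck path of $\pi$. It is largest for the fully nested pattern $\pi_0$, the only pattern in which no closing is followed by an opening.

## 3. The $q$KZ equation with reflecting boundaries

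### 3.1. The equation

Let $s_i$ exchange $z_i$ and $z_{i+1}$. The level 1 system for $\Psi=\sum_\pi\Psi_\pi(z_1,\dots,z_N)\,\pi$ is
$$s_i\Psi=\frac{(qz_{i+1}-q^{-1}z_i)+(z_{i+1}-z_i)e_i}{qz_i-q^{-1}z_{i+1}}\,\Psi\qquad(1\le i<N),\tag{3.1}$$
$$\Psi\text{ is invariant under }z_1\mapsto1/z_1\text{ and under }z_N\mapsto q^6/z_N.\tag{3.2}$$
Eq. (3.1) says that $e_i\Psi=D_i\Psi$, where
$$D_iG=\frac{(qz_i-q^{-1}z_{i+1})\,s_iG-(qz_{i+1}-q^{-1}z_i)\,G}{z_{i+1}-z_i}.$$
The operator $D_i$ preserves polynomials, does not raise their degree, and commutes with multiplication by $s_i$-invariant functions.

### 3.2. The minimal solution

The minimal solution of [13,4] is specified by $\Psi_{\pi_0}=\Omega$, where
$$\Omega=\prod_{1\le i<j\le n}\big(\langle z_j/q^2\rangle-\langle z_i\rangle\big)\prod_{n<i<j\le N}\big(\langle z_i/q\rangle-\langle z_j/q^3\rangle\big).$$
The polynomial vector of [4] is $(-q^3)^{np/2}(z_1\cdots z_N)^p\,\Psi$. Dividing by this monomial has removed the scalar factors from (3.2).

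As in [3,4], the solution in size $N-1$ is obtained by sending $z_N$ to zero:
$$\Psi'=\lim_{z_N\to0}(-z_N/q^3)^p\,\Psi.$$
It inherits the exchange relations and the left reflection. It also has the right reflection: by (3.1) for $i=N-1$, it is a constant matrix times $\lim_{z\to0}z^p\,\Psi(z_1,\dots,z_{N-2},z,z_{N-1})$.

The homogeneous components in size $N-\epsilon$ are
$$\psi_\pi=\delta^{-p(p+1)}\Psi_\pi(1,\dots,1)\quad(\epsilon=0),\qquad \psi_\pi=\delta^{-p^2}\Psi'_\pi(1,\dots,1)\quad(\epsilon=1).$$
Thus $\psi_{\pi_0}=\tau^{\binom{n-\epsilon}2}$, which is the normalization of the explicit formulae in [3,4].

### 3.3. Statement of the theorem

Let CT denote the constant term. Define
$$\begin{aligned}Z_\epsilon(t,\tau)&=\det_{1\le i,j\le p}\operatorname{CT}\Big[(1+tu)\,u^i(\tau+u)^{i-\epsilon}\;u^{-j}(\tau+u^{-1})^j\Big]\\
&=\det_{1\le i,j\le p}\ \sum_r\tau^{2i+2j-2r-\epsilon}\binom j{r-j}\left[\binom{i-\epsilon}{r-i}+t\tau\binom{i-\epsilon}{r-i-1}\right].\end{aligned}\tag{3.3}$$

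By the Cauchy–Binet and Lindström–Gessel–Viennot formulae [15], $Z_\epsilon$ counts pairs of families of $p$ non-intersecting paths with common endpoints on the horizontal axis. The lower paths start at $(j,-j)$ and have steps $(0,1)$, $(1,1)$. The upper paths start at $(i,i+1-\epsilon)$ and have steps $(0,-1)$, $(1,-1)$. Vertical and diagonal steps weigh $\tau$ and $1$, except in the last step of an upper path, where they weigh $1$ and $t$.

These pairs are the usual encoding of CSTCPP in a box of side $2n$ for $\epsilon=1$, and of CSTCPP$^\triangle$ for $\epsilon=0$. The $\tau$-enumeration is defined by these weights at $t=1$ [3, Sects. 3–4].

**Theorem** (Di Francesco–Zinn-Justin). *The system (3.1)–(3.2) has a unique solution with $\Psi_{\pi_0}=\Omega$, and $(z_1\cdots z_N)^p\Psi$ is a polynomial of degree $3np$. In both parities, $\psi_\pi\in\mathbb Z[\tau]$ and*
$$\sum_\pi t^{c(\pi)}\psi_\pi=Z_\epsilon(t,\tau).\tag{3.4}$$
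*Moreover,*
$$\psi_\pi=\tau^{\beta(\pi)-\epsilon p}\left(\det_{1\le l,k\le p}\binom{k-\epsilon}{r_l-k}+O(\tau)\right)\qquad(\tau\to0),\tag{3.5}$$
$$\psi_\pi=\tau^{p(p+1-\epsilon)-\beta(\pi)}\left(\det_{1\le l,k\le p}\binom{l}{r_l-k}+O(\tau^{-1})\right)\qquad(\tau\to\infty).\tag{3.6}$$

The sum rule conjectured in [3] is (3.4) at $t=1$. The coefficients of $t^0$ and $t^p$ give the determinants for two single components, those with all arches $(2k-1,2k)$ and with all arches $(2k,2k+1)$, respectively. In odd size, the final determinant printed in [4] attaches $t$ to the other term of (3.3), and so equals $t^pZ_1(1/t,\tau)$.

## 4. Integral formulae for the solution

### 4.1. The intermediate basis

For $0\le a\le N$, let *gap* $a$ be the space between the positions $a$ and $a+1$. It lies under the arch $(i,j)$ when $i\le a<j$. We view a monomial $m=x_{a_1}\cdots x_{a_n}$ in commuting variables $x_0,\dots,x_N$ as $n$ *tokens* placed in the gaps $a_1,\dots,a_n$.

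The *load* of an arch is the number of tokens under it minus the number of arches it encloses. The coefficients of [4,5] are
$$C_\pi(m)=\prod_{\text{arches of }\pi}[\text{load}].$$
We extend $C_\pi(m)$ linearly in $\pi$ and in $m$. Put
$$m_\pi=\prod_{(i,j)\in\pi}x_{j-1},\qquad \beta(m)=a_1+\dots+a_n-n^2,$$
so that $\beta(m_\pi)=\beta(\pi)$. Finally, put
$$Q_i=x_{i-1}^2+\tau x_{i-1}x_i+x_i^2,\qquad E_i=x_{i-1}+\tau x_i+x_{i+1}.$$
Call a linear form on homogeneous polynomials of degree $n$ *admissible* if it vanishes on all multiples of $x_0$, $x_N$ and $Q_1,\dots,Q_N$.

**Lemma 1.**

(i) *If $C_\pi(m)\ne0$, then all loads are positive, and the tokens can be matched bijectively with the arches so that each token lies under its arch. Hence $m=m_\pi$ or $\beta(m)<\beta(\pi)$. Also $C_\pi(m_\pi)=1$.*

(ii) *The $C_\pi$ are a basis of the admissible forms.*

(iii) *Let $1\le i<N$. For monomials $m,m'$ of degrees $n,n-1$ that do not involve $x_i$,*
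$$C_{e_i\pi}(m)=0,\qquad C_{e_i\pi}(x_im')=C_\pi(E_im').$$

*Proof.* (i) Assign tokens to the arches from the inside out. When an arch is reached, its load is the number of unassigned tokens under it. This number is not zero, since $[0]=0$, so the assignment continues. The token of $(i,j)$ lies in a gap $a\le j-1$, which gives the claim about $\beta$. For $m=m_\pi$ every load is $1$.

(ii) By (i), $C_\pi$ vanishes on multiples of $x_0$ and $x_N$. Moving a token across the point $i$ changes only the load of the arch with an end at $i$. The three terms of $Q_i$ give this load three consecutive values, so $C_\pi$ vanishes on multiples of $Q_i$ by (2.1).

By (i) again, the matrix $C_\pi(m_\alpha)$ is unitriangular, so the $C_\pi$ are independent. It remains to bound the dimension of the admissible forms by the number $\binom Nn-\binom N{n-1}$ of link patterns.

Specializing $\tau$ cannot lower this dimension, so take $\tau=-2$. In the variables $y_i=x_i-x_{i-1}$, the quotient by $x_0,x_N,Q_1,\dots,Q_N$ becomes
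$$\mathbb C[y_1,\dots,y_N]\big/\big(y_1^2,\dots,y_N^2,\ y_1+\dots+y_N\big).$$
Let $U$ be multiplication by $\sum y_i$ modulo the squares, written in the basis of squarefree monomials. In degree $n-1$ we have $U^{\mathsf T}U=UU^{\mathsf T}+2$: the off-diagonal entries of the two products agree, and their diagonal entries are $n+1$ and $n-1$. So $U^{\mathsf T}U$ is positive definite and $U$ is injective. Its cokernel in degree $n$ has the required dimension. (This is the classical argument for the Boolean lattice [16].)

(iii) The arch $(i,i+1)$ of $e_i\pi$ has load $0$ for $m$ and load $1$ for $x_im'$. This proves the first identity. If $(i,i+1)$ is already an arch of $\pi$, both sides of the second identity equal $\tau C_\pi(x_im')$.

Otherwise, let $\lambda,\mu$ be the loads for $x_im'$ of the two arches of $\pi$ with an end at $i$ or $i+1$. All other arches of $\pi$ contribute a common factor. If the two arches lie side by side, $e_i$ joins their far ends by an arch of load $\lambda+\mu$, and we need
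$$[\lambda+\mu]=[\lambda+1][\mu]+\tau[\lambda][\mu]+[\lambda][\mu+1].$$
If they are nested, with outer load $\lambda$, the new arch has load $\lambda-\mu$, and we need
$$[\lambda-\mu]=[\lambda-1][\mu]+\tau[\lambda][\mu]+[\lambda][\mu+1].$$
These are (2.1) with $(k,l)=(\pm\lambda,\mu)$. ∎

### 4.2. The exchange relation for general integrals

Let $f(\xi)=(q\xi-q^{-1})/(\xi-1)$. For $a_1\le\dots\le a_n$, set
$$\Phi(x_{a_1}\cdots x_{a_n})=\prod_{i<j}(qz_i-q^{-1}z_j)\oint F\,\prod_{l<k}(w_k-w_l)(qw_l-q^{-1}w_k)\prod_{l=1}^n\Big(\frac{dw_l}{2\pi\mathrm i}\prod_{i\le a_l}f(w_l/z_i)\Big),\tag{4.1}$$
and extend linearly. Here $F$ is any function symmetric in the $z$'s and in the $w$'s. All $w_l$ run over one fixed contour avoiding the singularities.

We need a single identity:
$$1+\tau f(\eta)+f(\xi)f(\eta)=(q\eta-q^{-1}\xi)\,\frac{f(\xi)-f(\eta)}{\eta-\xi}.\tag{4.2}$$
Both sides equal $(q-q^{-1})(q\eta-q^{-1}\xi)/\big((\xi-1)(\eta-1)\big)$.

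**Lemma 2.** *The form $\Phi$ vanishes on multiples of each $Q_i$. With $i,m,m'$ as in Lemma 1(iii),*
$$D_i\Phi(m)=0,\qquad D_i\Phi(x_im')=\Phi(E_im').$$

*Proof.* Consider $Q_i$ times a monomial. Order the tokens so that the two supplied by $Q_i$ come after all others in gaps $\le i-1$ and before all others in gaps $\ge i$. They then carry adjacent variables $w,w'$ in all three terms.

The integrand of the term $x_{i-1}^2$ is $(w'-w)(qw-q^{-1}w')$ times a function symmetric in $w,w'$. Summing the three terms multiplies it by (4.2) at $(\xi,\eta)=(w/z_i,w'/z_i)$, which is $qw'-q^{-1}w$ times a symmetric function. The result is antisymmetric in $w,w'$ and integrates to zero.

Next, let $P$ be the product in front of the integral. It is $qz_i-q^{-1}z_{i+1}$ times an $s_i$-invariant function, so
$$D_i(PG)=P\,(qz_{i+1}-q^{-1}z_i)\,\frac{s_iG-G}{z_{i+1}-z_i}.$$
For $m$, the integrand is $s_i$-invariant, and we get $0$. For $x_im'$, it is invariant apart from one factor $f(w/z_i)$, belonging to the token in gap $i$. By (4.2) at $(\xi,\eta)=(w/z_{i+1},w/z_i)$, the operator $D_i$ replaces this factor with
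$$1+\tau f(w/z_i)+f(w/z_i)f(w/z_{i+1}).$$
The three terms put that token in the gaps $i-1$, $i$, $i+1$, and each keeps the indices weakly increasing. ∎

Modulo $Q_i$, every polynomial has degree at most $1$ in $x_i$. So the two cases in Lemmas 1(iii) and 2 determine the whole action of $e_i$ and $D_i$.

**Remark.** Theorems 1 and 2 of [4], for an index repeated $k$ times, follow at once, although we shall not need them. Modulo $Q_i$ we have $x_i^k\equiv[k]x_ix_{i-1}^{k-1}-[k-1]x_{i-1}^k$, and likewise with the two variables exchanged. Hence both actions replace $x_i^k$ with
$$[k]\,x_{i-1}^{k-1}E_i\equiv[k]\Big([k-3]x_i^k-[k-2]x_i^{k-1}(x_{i-1}+x_{i+1})+[k-1]x_i^{k-2}x_{i-1}x_{i+1}\Big).$$

### 4.3. Reflecting boundaries

From now on, take
$$\Phi(x_{a_1}\cdots x_{a_n})=\prod_{i<j}\big(\langle z_j/q^2\rangle-\langle z_i\rangle\big)\oint\frac{\prod_{l<k}\big(\langle qw_l\rangle-\langle qw_k\rangle\big)\big(\langle qw_l\rangle-\langle w_k/q\rangle\big)}{\prod_l\prod_{i\le a_l}\big(\langle w_l\rangle-\langle z_i\rangle\big)\prod_{i>a_l}\big(\langle qw_l\rangle-\langle z_i/q\rangle\big)}\prod_l\frac{d\langle qw_l\rangle}{2\pi\mathrm i}.\tag{4.3}$$
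The $z_i$ are close to $1$, and the contour is a small circle about $q^{-2}$ enclosing the points $z_i/q^2$. This has the form (4.1), because $\langle\xi\rangle-\langle\eta\rangle=(\xi-\eta)(1-1/\xi\eta)$. In particular, both kinds of denominator carry the same extra factor $1-1/(w_lz_i)$.

*Exchange relation.* If $a_n=N$, the integrand has no pole in $w_n$ inside the contour. If $a_1=0$, it is a rational function of $\langle qw_1\rangle$ of degree $2(n-1)-N=-2$, with all its poles inside the contour. In both cases the integral vanishes. With Lemma 2, this shows that $\Phi$ is admissible. Lemma 1(ii) therefore defines functions $\Psi_\pi$ by
$$\Phi=\sum_\pi\Psi_\pi\,C_\pi=C_\Psi.\tag{4.4}$$
The forms $C_{e_i\Psi}$ and $C_{D_i\Psi}=D_i\Phi$ both vanish on multiples of $Q_i$. By Lemmas 1(iii) and 2, they agree on polynomials of degree at most $1$ in $x_i$. They are therefore equal, and $e_i\Psi=D_i\Psi$.

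*Reflections.* By unitriangularity, each $\Psi_\pi$ is a $\mathbb Z[\tau]$-linear combination of the $\Phi(m_\alpha)$. Every $m_\alpha$ has $a_1\ge1$ and $a_n=N-1$. Since $a_1\geq1$, the variable $z_1$ enters (4.3) only through $\langle z_1\rangle$.

Since $a_n=N-1$, the only enclosed pole in $w_n$ is $z_N/q^2$. At this pole the remaining denominators containing $w_n$ cancel the factors $j=N$ in front, and the factors $\langle qw_l\rangle-\langle qw_n\rangle$ cancel the denominators with $i=N$. What is left is (4.3) in the variables $z_1,\dots,z_{N-1}$ and $w_1,\dots,w_p$, with the extra factor
$$\prod_{l=1}^{p}\big(\langle qw_l\rangle-\langle z_N/q^3\rangle\big)\tag{4.5}$$
in the integrand. So $z_N$ enters only through $\langle z_N/q^3\rangle$, and (3.2) holds.

For $m_{\pi_0}=x_nx_{n+1}\cdots x_{N-1}$ the same step can be repeated, with residues at $w_l=z_{n+l}/q^2$. The surviving prefactor and the factors (4.5) are the two products in $\Omega$. Hence $\Psi_{\pi_0}=\Phi(m_{\pi_0})=\Omega$.

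*Uniqueness and polynomiality.* This is the triangularity argument of [13]. Let $\Psi$ be any solution of (3.1), and let $\alpha\neq\pi_0$. Choose a closing $i$ of $\alpha$ followed by an opening. Then $m_\alpha=x_{i-1}m'$ with $m'$ free of $x_i$, and Lemma 1(iii) gives
$$C_\Psi(m_\alpha)=(D_i-\tau)\,C_\Psi(x_im')-C_\Psi(x_{i+1}m').$$
By Lemma 1(i), this expresses $\Psi_\alpha$ through components with larger $\beta$. Every component is thus obtained from $\Psi_{\pi_0}$ by the $D_i$ and constant linear combinations. Since $(z_1\cdots z_N)^p\,\Omega$ is a polynomial of degree $3np$, the first sentence of the theorem follows.

### 4.4. Homogeneous limit

Let $m=x_{N-1}\prod_{l=1}^px_{N-1-r_l}$ with $0<r_1<\dots<r_p<N$. Start from the $p$-fold integral containing (4.5), and set $z_1=\dots=z_{N-1}=1$.

Substitute $u=f(w)$, that is, $w=(u-q^{-1})/(u-q)$. The contour now surrounds $u=0$. With $\rho=1+\tau u+u^2$, we have
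$$\langle w\rangle-2=\frac\delta\rho,\qquad\langle qw\rangle+\tau=\frac{\delta u}\rho,\qquad\langle w/q\rangle+\tau=-\frac{\delta(\tau+u)}\rho .$$
Hence $d\langle qw\rangle=\delta(1-u^2)\rho^{-2}du$, and
$$\langle qw\rangle-\langle qw'\rangle=\frac{\delta(u-u')(1-uu')}{\rho\rho'},\qquad\langle qw\rangle-\langle w'/q\rangle=\frac{\delta(\tau+u+u')(1+\tau u+uu')}{\rho\rho'}.$$

Let $u_l$ correspond to $w_{n-l}$. Its denominator is $u_l^{r_l}(\delta/\rho_l)^{2p+1}$, and the prefactor is $\delta^{p(2p+1)}$. Leaving (4.5) aside, the powers of $\delta$ and $\rho_l$ combine to $\delta^{p^2}\prod_l\rho_l$.

In odd size, the limit defining $\Psi'$ turns (4.5) into $1$. In even size, $z_N=1$, and each factor of (4.5) is $\delta(\tau+u)(1+\tau u)/\rho$, by the last formula at $u'=0$. So (4.4) becomes, with $\psi=\sum_\pi\psi_\pi\pi$,
$$C_\psi(m)=\operatorname{CT}\prod_{l=1}^pu_l^{1-r_l}(1-u_l^2)\,\omega_\epsilon(u_l)\prod_{l<k}(u_k-u_l)(\tau+u_l+u_k)(1-u_lu_k)(1+\tau u_k+u_lu_k),\tag{4.6}$$
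where
$$\omega_0(u)=(\tau+u)(1+\tau u),\qquad\omega_1(u)=1+\tau u+u^2 .$$
By Lemma 1(i),
$$\psi_\alpha=C_\psi(m_\alpha)-\sum_{\beta(\pi)>\beta(\alpha)}C_\pi(m_\alpha)\,\psi_\pi.\tag{4.7}$$
These two formulae compute every component, and show that it lies in $\mathbb Z[\tau]$.

## 5. Even and odd sizes: proof of the conjectures

The sum rule, proved in Sect. 5.3, does not depend on Sects. 5.1 and 5.2. The two rescalings used there are those of [4].

### 5.1. Small $\tau$

Put $u_l=\tau v_l$ in (4.6), with $m=m_\alpha$. This extracts the power $\tau^{\beta(\alpha)-\epsilon p}$, and what remains tends to
$$\operatorname{CT}\prod_lv_l^{1-r_l}(1+v_l)^{1-\epsilon}\ \det_{l,k}\big(v_l^{k-1}(1+v_l)^{k-1}\big)=\det_{l,k}\binom{k-\epsilon}{r_l-k}.$$
By descending induction on $\beta$, the sum in (4.7) is of higher order in $\tau$. This proves (3.5).

### 5.2. Large $\tau$

Now put $u_l=v_l/\tau$. This extracts $\tau^{p(p+1-\epsilon)-\beta(\alpha)}$, and what remains tends to
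$$\operatorname{CT}\prod_lv_l^{1-r_l}(1+v_l)^l\ \det_{l,k}\big(v_l^{k-1}\big)=\det_{l,k}\binom l{r_l-k}.$$
The same induction gives (3.6), provided $\deg C_\pi(m_\alpha)<\beta(\pi)-\beta(\alpha)$ for every non-zero term of the sum in (4.7). Such bounds appear in [4,14]; here one follows from the matching in Lemma 1(i).

Let $h(a)$ be the number of arches of $\pi$ above gap $a$. The degree is the total load for $m_\alpha$ minus the total load for $m_\pi$. Writing $a$ for the gap of the token matched with $(i,j)$, we get
$$\deg C_\pi(m_\alpha)=\sum_{(i,j)\in\pi}\big(h(a)-h(j-1)\big)\le\sum_{(i,j)\in\pi}(j-1-a)=\beta(\pi)-\beta(\alpha).$$
Equality requires $a+1,\dots,j$ to be closings of $\pi$, for every arch. The points $a+1$ are the closings of $\alpha$, so equality forces $\alpha=\pi$.

### 5.3. Generalized sum rule

Following [5,4], place one token next to each even point, by taking
$$S=\prod_{k=1}^n(x_{2k-1}+t\,x_{2k}).$$
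An arch has exactly one even endpoint, and it encloses as many even points as arches. Its load is therefore $1$ if the token of its even endpoint lies under it, and $0$ otherwise. Just one monomial of $S$ survives, and $C_\pi(S)=t^{c(\pi)}$. The left side of (3.4) is thus $C_\psi(S)$. The last factor of $S$ may be replaced with $x_{N-1}$, so we must sum (4.6) over $r_l\in\{2l,2l-1\}$ with weights $1$ and $t$.

Put
$$A=u(\tau+u),\qquad B=u^{-1}(\tau+u^{-1}),$$
and let $A_l,B_l$ be their values at $u_l$. Then
$$A_k-A_l=(u_k-u_l)(\tau+u_l+u_k),\qquad u_k^2(B_k-A_l)=(1-u_lu_k)(1+\tau u_k+u_lu_k).$$
For $l=k$ the second identity reads $u^2(B-A)=(1-u^2)\rho$. So (4.6) gives
$$C_\psi(S)=\operatorname{CT}\ \prod_lg(u_l)\prod_{l<k}(A_k-A_l)\prod_{l\le k}(B_k-A_l),\qquad g=(1+tu)\,\frac{u\,\omega_\epsilon}{\rho},\tag{5.1}$$
where $g$ is expanded as a power series in $u$.

The next lemma is from [11], and the proof is that of [12, Lemma 4.1].

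**Lemma 3.** *For commuting variables $A_l,B_l$,*
$$\sum_{\sigma\in S_p}\operatorname{sgn}(\sigma)\prod_{l\le k}\big(B_{\sigma(k)}-A_{\sigma(l)}\big)=\det_{1\le l,j\le p}\big(B_l^j-A_l^j\big).$$

*Proof.* Let $R(X)=\prod_{k=1}^p(X-A_k)$. Since $R$ is monic, adding multiples of the earlier columns turns the last column into $R(B_l)-R(A_l)=R(B_l)$. Expand along this column. By induction on $p$, the term from row $l$ is the part of the left side with $\sigma(p)=l$. ∎

Average (5.1) over all permutations of the $u_l$. The middle product is a Vandermonde determinant, so Lemma 3 applies to the last one:
$$C_\psi(S)=\frac1{p!}\operatorname{CT}\ \prod_lg(u_l)\,\det\big(A_l^{i-1}\big)\det\big(B_l^j-A_l^j\big)=\det_{1\le i,j\le p}\operatorname{CT}\big[g\,A^{i-1}B^j\big].\tag{5.2}$$
The second equality comes from expanding both determinants (Andréief's identity). The terms $gA^{i+j-1}$ drop out, being power series that vanish at $0$.

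*Odd size.* Here $g=(1+tu)u$, and (5.2) is $Z_1(t,\tau)$ entry by entry.

*Even size.* Here $g=(1+tu)AB/(1+B)$, since $B/(1+B)=(1+\tau u)/\rho$. The entries of (5.2) are
$$M_{ij}=\operatorname{CT}\Big[(1+tu)\,A^i\,\frac{B^{j+1}}{1+B}\Big].$$
The same expression gives $M_{i0}=0$, because $B/(1+B)$ is a power series. Also $M_{ij}+M_{i,j-1}=\operatorname{CT}[(1+tu)A^iB^j]$. Adding each column to the next, starting from the right, therefore turns (5.2) into $Z_0(t,\tau)$.

This proves (3.4) and completes the proof of the theorem. ∎

For example, $n=3$ gives
$$\begin{aligned}Z_1&=(2\tau^2+\tau^4)+t\,(3\tau+2\tau^3)+t^2(1+2\tau^2),\\ Z_0&=(1+5\tau^2+4\tau^4+\tau^6)+t\,(3\tau+6\tau^3+2\tau^5)+t^2(2\tau^2+2\tau^4).\end{aligned}$$
These agree with the components tabulated in [10] for sizes $5$ and $6$. At $t=\tau=1$ they equal $11$ and $26$.

## 6. Conclusion

The proof rests on viewing the span of the link patterns as the dual of the degree $n$ part of $\mathbb C[x_0,\dots,x_N]/(x_0,x_N,Q_1,\dots,Q_N)$. In that quotient $e_i$ acts by $1\mapsto0$ and $x_i\mapsto x_{i-1}+\tau x_i+x_{i+1}$, with the other variables as scalars. The single identity (4.2) shows that the integrals obey the same rules. Sects. 4.1 and 4.2 make no use of the boundaries, so any symmetric $F$ for which (4.1) vanishes on multiples of $x_0$ and $x_N$ gives a solution of the exchange relations.

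## References

[1] A. V. Razumov and Yu. G. Stroganov, *Spin chains and combinatorics*, J. Phys. A 34 (2001) 3185–3190.

[2] M. T. Batchelor, J. de Gier and B. Nienhuis, *The quantum symmetric XXZ chain at $\Delta=-1/2$, alternating sign matrices and plane partitions*, J. Phys. A 34 (2001) L265–L270.

[3] P. Di Francesco, *Open boundary quantum Knizhnik–Zamolodchikov equation and the weighted enumeration of plane partitions with symmetries*, J. Stat. Mech. (2007) P01024, arXiv:math-ph/0611012.

[4] P. Di Francesco and P. Zinn-Justin, *Quantum Knizhnik–Zamolodchikov equation: reflecting boundary conditions and combinatorics*, arXiv:0709.3410.

[5] P. Di Francesco and P. Zinn-Justin, *Quantum Knizhnik–Zamolodchikov equation, totally symmetric self-complementary plane partitions and alternating sign matrices*, arXiv:math-ph/0703015.

[6] D. Zeilberger, *Proof of a conjecture of Philippe Di Francesco and Paul Zinn-Justin related to the qKZ equations and to Dave Robbins' two favorite combinatorial objects*, Personal Journal of S. B. Ekhad and D. Zeilberger (2007).

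[7] T. Fonseca and P. Zinn-Justin, *On the doubly refined enumeration of alternating sign matrices and totally symmetric self-complementary plane partitions*, Electron. J. Combin. 15 (2008) R81, arXiv:0803.1595.

[8] A. V. Razumov, Yu. G. Stroganov and P. Zinn-Justin, *Polynomial solutions of qKZ equation and ground state of XXZ spin chain at $\Delta=-1/2$*, arXiv:0704.3542.

[9] C. Hagendorf and J. Liénardy, *The open XXZ chain at $\Delta=-1/2$ and the boundary quantum Knizhnik–Zamolodchikov equations*, arXiv:2008.03220.

[10] J. de Gier, P. Pyatov and P. Zinn-Justin, *Punctured plane partitions and the $q$-deformed Knizhnik–Zamolodchikov and Hirota equations*, arXiv:0712.3584.

[11] F. Aigner, I. Fischer, M. Konvalinka, P. Nadeau and V. Tewari, *Alternating sign matrices and totally symmetric plane partitions*, arXiv:2005.12448.

[12] I. Fischer and H. Höngesberg, *Alternating sign matrices with reflective symmetry and plane partitions: $n+3$ pairs of equivalent statistics and a Cauchy-type identity*, arXiv:2207.04469.

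[13] P. Di Francesco, *Inhomogeneous loop models with open boundaries*, J. Phys. A 38 (2005) 6091–6120.

[14] T. Fonseca and P. Zinn-Justin, *On some ground state components of the $O(1)$ loop model*, arXiv:0901.1679.

[15] B. Lindström, *On the vector representations of induced matroids*, Bull. London Math. Soc. 5 (1973) 85–90; I. M. Gessel and X. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985) 300–321.

[16] R. P. Stanley, *Algebraic Combinatorics: Walks, Trees, Tableaux, and More*, Springer, 2013, Chapter 4.
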